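\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\GS}{\mathcal S^*_{\dagger}}
\newcommand{\GSd}{\mathcal S'^*_{\dagger}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Convolution of quasianalytic ultradistributions]{On the convolution of quasianalytic ultradistributions. A proof without parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

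\begin{abstract}
We give a short proof of the theorem of Pilipovi\'c, Prangoski and Vindas on the equivalence of four conditions for the existence of the convolution of Gelfand-Shilov ultradistributions. It rests on Baire's theorem and the Fourier inversion formula. The Beurling and Roumieu cases are treated together, and only $(M.1)$, $(M.2)$ and the non-triviality of the test function space are needed.
\end{abstract}

\maketitle

\section*{Introduction}

There are several ways to define the convolution of two distributions $f_1$ and $f_2$ with arbitrary supports. One may ask, with Schwartz, that $(f_1\otimes f_2)\varphi(x+y)$ or $(\varphi*\check f_1)f_2$ be an integrable distribution for all test functions $\varphi$, or, with Chevalley, that all products $(\varphi*\check f_1)(\psi*f_2)$ be integrable functions. Shiraishi \cite{Shiraishi} showed that these requirements are equivalent. For non-quasianalytic ultradistributions we refer to \cite{DPPV,Pil,PB}. For the Gelfand-Shilov ultradistributions $\GSd(\RR^d)$, which may be quasianalytic and include the Fourier hyperfunctions and ultra-hyperfunctions, the equivalence is the main theorem of Pilipovi\'c, Prangoski and Vindas \cite[Theorem 5.8]{PPV}. Their proof, the only one we know of, uses a parametrix built from special ultrapolynomials, nuclearity and the kernel theorem, a structure theorem for $\DD'^*_{L^1}$, the $\varepsilon$ product of the spaces $\dot{\mathcal B}^*$, a description of the topology of compact convergence on $\DD^*_{L^\infty}$, and De Wilde's closed graph theorem.

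In this article we prove the theorem without any of these tools. Each of the four conditions implies that $f_1\otimes f_2$, tested against the translates along the antidiagonal $x+y=0$ of a product $(\varphi\circ P)(\psi\circ Q)$, gives an integrable function. Only the linear maps $P$ and $Q$ change from one condition to another. Baire's theorem makes this integrability uniform in $\varphi$ and $\psi$. Since the class of such products is stable under translations and modulations, we obtain a weighted $L^1$ bound for the short-time Fourier transform of $f_1\otimes f_2$. The inversion formula then extends $f_1\otimes f_2$ to functions that decay only in the variable $x+y$, and all four conditions can be read off from this extension. The hypotheses $(M.5)$ and $(M.6)$ of \cite{PPV} serve only to ensure that a non-zero test function exists. In particular, the theorem also holds for the spaces with $A_p=p!^{1/q}$, $q>1$, considered in \cite{PPVu}.

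The method has clear antecedents. For distributions, Bargetz, Nigsch and Ortner \cite{BNO} treat general kernels and avoid the parametrix by means of the kernel theorem and Schwartz' theory of vector-valued distributions; they also survey earlier proofs. The short-time Fourier transform was used to describe Gelfand-Shilov spaces by Gr\"ochenig and Zimmermann \cite{GZ}, and to study convolutors and integrable distributions by Bargetz and Ortner \cite{BO} and by Debrouwere and Vindas \cite{DV1,DV2}. Debrouwere, Neyt and Vindas \cite{DNV} used it in place of the parametrix to prove structure theorems under weak hypotheses. Our Lemma \ref{stft} is a variant of estimates in these papers. The idea of controlling a seminorm through its values on the time-frequency shifts of one function comes from the minimality of Feichtinger's algebra \cite{Fei}, \cite[Section 12.1]{Gro}. Our contribution is Proposition \ref{key} and the reduction of all four conditions to it.

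Section \ref{preli} introduces the spaces and some elementary inequalities. Section \ref{tf} contains the inversion formula and a lemma on integrability of translates. The equivalence is proved in Section \ref{conv}, as Theorem \ref{main}.

\section{Preliminaries}\label{preli}

Let $M_p$ and $A_p$, $p\in\NN$, be positive sequences with $M_0=M_1=A_0=A_1=1$ and $M_p^{1/p},A_p^{1/p}\to\infty$. We assume that both satisfy Komatsu's conditions \cite{Komatsu}, with common constants $c_0,H\geq 1$:

\smallskip
$(M.1)$ $M_p^2\leq M_{p-1}M_{p+1}$, $p\geq1$;

$(M.2)$ $M_{p+q}\leq c_0H^{p+q}M_pM_q$, $p,q\in\NN$.
\smallskip

\noindent We write $M_\alpha=M_{|\alpha|}$ for multi-indices. The associated function of $A_p$ is $A(\rho)=\sup_p\log(\rho^p/A_p)$, with $A(0)=0$. It is non-negative and non-decreasing, and $e^{-A(\rho)}\leq A_p\rho^{-p}$ for all $p$. Hence $e^{-A(h|\cdot|)}$ is integrable on $\RR^n$ for all $n$ and all $h>0$. Monotonicity and the inequality $A_{2p}\leq c_0H^{2p}A_p^2$ give, respectively,
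\begin{align}
A(\rho+\lambda)&\leq A(2\rho)+A(2\lambda),\label{sub}\\
2A(\rho)&\leq A(H\rho)+\log c_0.\label{double}
\end{align}
The same holds for the associated function $M$ of $M_p$.

All our function spaces come from one family of norms. Given a linear map $R$ from $\RR^n$ to a Euclidean space and $h>0$, let $X_R^h$ be the Banach space of those $\Phi\in C^\infty(\RR^n)$ for which
\[
\|\Phi\|_{R,h}=\sup_{\alpha\in\NN^n}\sup_{w\in\RR^n}\frac{h^{|\alpha|}e^{A(h|Rw|)}|\partial^\alpha\Phi(w)|}{M_\alpha}<\infty .
\]
These norms increase with $h$. We set
\[
X_R^*=\varprojlim_{h\to\infty}X_R^h\quad\text{(Beurling case)},\qquad X_R^*=\varinjlim_{h\to0}X_R^h\quad\text{(Roumieu case)}.
\]
Where the two cases differ, the Roumieu statement is put in parentheses. Thus a linear functional on $X^*_R$ is continuous if and only if it is bounded with respect to $\|\cdot\|_{R,h}$ for some (resp.\ every sufficiently small) $h$. We need three choices of $R$.

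\begin{itemize}
\item $R=\mathrm{Id}$ gives the Gelfand-Shilov space $\GS(\RR^n)$, that is, $\SSS^{(M_p)}_{(A_p)}(\RR^n)$ (resp.\ $\SSS^{\{M_p\}}_{\{A_p\}}(\RR^n)$), with dual $\GSd(\RR^n)$. In this case we simply write $X^h$ and $\|\cdot\|_h$.
\item $R=0$ gives $\DD^*_{L^\infty}(\RR^n)$. If in each $X_0^h$ we keep only the functions whose derivatives of all orders $\geq0$ vanish at infinity, the same limits give $\dot{\mathcal B}^*(\RR^n)$, with dual $\DD'^*_{L^1}(\RR^n)$. For $G\in\GSd(\RR^n)$, the statement $G\in\DD'^*_{L^1}(\RR^n)$ means that $G$ is the restriction of a continuous linear functional on $\dot{\mathcal B}^*(\RR^n)$.
\item $R=\Sigma$, where $\Sigma(x,y)=x+y$ for $x,y\in\RR^d$, gives an auxiliary space $X_\Sigma^*\supseteq\GS(\RR^{2d})$.
\end{itemize}

Our last assumption is that $\GS(\RR)\neq\{0\}$. By Lemma \ref{rules} below, translations and tensor powers then provide, for each $n$, an element of $\GS(\RR^n)$ that does not vanish at the origin.

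\begin{remark}
These assumptions follow from those of \cite{PPV}. There $(M.6)$ says that $p!\leq CL^pA_p$, and $(M.5)$ implies $\sum_j(M_{j-1}/M_j)^q<\infty$ for some $q>0$. The terms of this series are non-increasing, hence $O(1/j)$, so $p!^{1/q}\leq CL^pM_p$ for suitable $C,L$. Take $0<s<\min\{1,1/q\}$. By \cite[Chapter IV, \S8]{GS} there is a non-zero $\theta\in C^\infty(\RR)$ with $|x^k\theta^{(p)}(x)|\leq C_1L_1^{k+p}k!^{1-s}p!^s$ for all $x,k,p$. It satisfies $\|\theta\|_h<\infty$ for every $h$.
\end{remark}

From now on $c\geq1$ denotes constants that depend only on $H$, the dimensions and the linear maps involved, and \emph{never on $h$}. Constants $C$ may depend on $h$. Both may change from line to line. The time-frequency shifts of a function $\Phi$ on $\RR^n$ are
\[
\Phi_{a,\xi}(w)=e^{i\xi\cdot w}\Phi(w-a),\qquad a,\xi\in\RR^n .
\]

\begin{lemma}\label{rules}
Let $P$ and $Q$ be linear maps from $\RR^n$ to Euclidean spaces. For all $h>0$:
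\begin{itemize}
\item[$i)$] $\|(\varphi\circ P)(\psi\circ Q)\|_{P,h}\leq\|\varphi\|_{ch}\|\psi\|_{0,ch}$;
\item[$ii)$] $\|(\varphi\circ P)(\psi\circ Q)\|_{h}\leq\|\varphi\|_{ch}\|\psi\|_{ch}$, provided $\ker P\cap\ker Q=\{0\}$;
\item[$iii)$] $\|\Phi_{a,\xi}\|_h\leq e^{A(4h|a|)+M(2h|\xi|)}\|\Phi\|_{4h}$.
\end{itemize}
If $\Phi\in\GS(\RR^n)$, then $(a,\xi)\mapsto\Phi_{a,\xi}$ is continuous with values in $X^h$ for every (resp.\ every sufficiently small) $h$.
\end{lemma}

\begin{proof}
By $(M.1)$ we have $M_pM_q\leq M_{p+q}$. So if $|\partial^\alpha\Phi_j(w)|\leq b_jk^{-|\alpha|}M_\alpha$ at a point $w$, for all $\alpha$ and $j=1,2$, the Leibniz rule gives
\begin{equation}\label{leibniz}
|\partial^\alpha(\Phi_1\Phi_2)(w)|\leq b_1b_2(2/k)^{|\alpha|}M_\alpha .
\end{equation}
The chain rule gives $\|\varphi\circ P\|_{P,k}\leq\|\varphi\|_{ck}$ and $\|\varphi\circ P\|_{0,k}\leq\|\varphi\|_{0,ck}$, and likewise for $Q$. Now $i)$ is \eqref{leibniz} with $k=2h$. For $ii)$, choose $b\geq1$ with $|w|\leq b(|Pw|+|Qw|)$ and use \eqref{leibniz} and \eqref{sub} with $k=2bh$. For $iii)$, use \eqref{leibniz} with $k=2h$, together with $\|e^{i\xi\cdot}\|_{0,2h}\leq e^{M(2h|\xi|)}$ and the bound $\|\Phi(\cdot-a)\|_{2h}\leq e^{A(4h|a|)}\|\Phi\|_{4h}$, which follows from \eqref{sub}.

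Finally, $(a,\xi)\mapsto\Phi_{a,\xi}$ is continuous into $C^\infty(\RR^n)$ and, by $iii)$, locally bounded in $X^{2Hh}$. By \eqref{double}, the quotient of the weights in $\|\cdot\|_h$ and $\|\cdot\|_{2Hh}$ is at most $c_02^{-|\alpha|}e^{-A(h|w|)}$, which tends to $0$ as $|\alpha|+|w|\to\infty$. Hence, on bounded subsets of $X^{2Hh}$, convergence in $C^\infty(\RR^n)$ implies convergence in $X^h$.
\end{proof}

A Bochner integral of elements of $\GS(\RR^n)$ that converges in $X^h$ for every (resp.\ some) $h$ can be evaluated pointwise, belongs to $\GS(\RR^n)$, and commutes with each $F\in\GSd(\RR^n)$. Indeed, $F$ is given by a bounded functional on one of these spaces $X^h$ (by the Hahn-Banach theorem in the Beurling case).

\section{Time-frequency shifts in $\GS(\RR^n)$}\label{tf}

\subsection{The inversion formula}
A \emph{window} is a function $W\in\GS(\RR^n)$ with $(2\pi)^n\|W\|_{L^2}^2=1$. The short-time Fourier transform of a bounded continuous function $\Phi$ with respect to $W$ is
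\[
V\Phi(a,\xi)=\int_{\RR^n}\Phi(w)\overline{W(w-a)}e^{-i\xi\cdot w}\,dw .
\]

\begin{lemma}\label{stft}
Let $W$ be a window and $R$ a linear map on $\RR^n$. For all $h>0$,
\begin{equation}\label{decay}
|V\Phi(a,\xi)|\leq C\|W\|_{ch}\|\Phi\|_{R,ch}\,e^{-A(h|Ra|)-M(h|\xi|)},\qquad \Phi\in X_R^{ch}.
\end{equation}
Moreover, for $F\in\GSd(\RR^n)$ and $\Phi\in\GS(\RR^n)$,
\begin{equation}\label{inversion}
\langle F,\Phi\rangle=\iint V\Phi(a,\xi)\langle F,W_{a,\xi}\rangle\,da\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\max\{1,\|R\|\}$, $k=2rH\sqrt n\,h$ and $g_a=\Phi\,\overline{W(\cdot-a)}$, so that $V\Phi(a,\cdot)$ is the Fourier transform of $g_a$. By \eqref{sub} and \eqref{double},
\begin{align*}
A(h|Ra|)+A(h|w-a|)&\leq A(2h|Rw|)+2A(2rh|w-a|)\\
&\leq A(k|Rw|)+A(k|w-a|)+\log c_0 .
\end{align*}
Together with \eqref{leibniz} this gives, for all $j$ and $p$,
\[
|\xi_j|^p|V\Phi(a,\xi)|\leq\|\partial_j^pg_a\|_{L^1}\leq c_0\|W\|_k\|\Phi\|_{R,k}(2/k)^pM_p\,e^{-A(h|Ra|)}\int_{\RR^n}e^{-A(h|w|)}dw .
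\]
Choose $j$ with $|\xi_j|\geq|\xi|/\sqrt n$, so that $k|\xi_j|/2\geq h|\xi|$. Dividing by $(2/k)^pM_p$ and taking the supremum over $p$ proves \eqref{decay}.

Now let $\Phi\in\GS(\RR^n)$. Use \eqref{decay} with $R=\mathrm{Id}$ and $4Hh$ in place of $h$, Lemma \ref{rules} $iii)$, and \eqref{double}. For every (resp.\ every sufficiently small) $h$ we get
\[
|V\Phi(a,\xi)|\,\|W_{a,\xi}\|_h\leq Ce^{-A(4h|a|)-M(4h|\xi|)} .
\]
Thus $\iint V\Phi(a,\xi)W_{a,\xi}\,da\,d\xi$ converges in $X^h$. By Fourier inversion in $\xi$, its value at $w$ is $(2\pi)^n\int g_a(w)W(w-a)\,da=\Phi(w)$. Applying $F$ gives \eqref{inversion}.
\end{proof}

\begin{remark}\label{tensor}
For completeness we check that the tensor product of $f_1,f_2\in\GSd(\RR^d)$ has its usual meaning. For $\Phi\in\GS(\RR^{2d})$, $(M.2)$ and \eqref{double} give
\[
\|\partial_y^\beta\Phi(\cdot,y)\|_h\leq c_0^2\|\Phi\|_{Hh}\,h^{-|\beta|}M_\beta\,e^{-A(h|y|)} .
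\]
By Taylor's formula, $y\mapsto\Phi(\cdot,y)$ is then smooth with values in $X^h$ whenever $\|\Phi\|_{Hh}<\infty$. So $\Phi\mapsto\langle f_1(x),\Phi(x,\cdot)\rangle$ maps $\GS(\RR^{2d})$ continuously into $\GS(\RR^d)$, and the same is true with the variables exchanged. The two iterated pairings therefore belong to $\GSd(\RR^{2d})$. They agree on every $W_{a,\xi}$ if the window $W$ is a tensor product, so they coincide by \eqref{inversion}. Their common value is $f_1\otimes f_2$.
\end{remark}

\subsection{Integrability of translates}

\begin{lemma}\label{translates}
Let $L:\RR^d\to\RR^n$ be linear and injective, and let $G\in\GSd(\RR^n)$. Assume that either $G\in\DD'^*_{L^1}(\RR^n)$, or $G$ extends continuously to $X_R^*$ for some $R$ with $RL=0$. Then
\[
\int_{\RR^d}|\langle G,\Psi(\cdot+Lt)\rangle|\,dt<\infty\qquad\text{for all }\Psi\in\GS(\RR^n).
\]
\end{lemma}

\begin{proof}
In the first case put $R=0$. For $g\in C_c(\RR^d)$ with $|g|\leq1$, let
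\[
\Psi^g=\int_{\RR^d}g(t)\Psi(\cdot+Lt)\,dt\in\GS(\RR^n).
\]
With $r=\max\{1,\|R\|\}$ we have $|Rw|=|R(w+Lt)|\leq r|w+Lt|$. Hence, by \eqref{double},
\[
\|\Psi^g\|_{R,h}\leq c_0\|\Psi\|_{rHh}\sup_w\int_{\RR^d}e^{-A(h|w+Lt|)}dt\leq c_0\|\Psi\|_{rHh}\int_{\RR^d}e^{-A(h|Lt|)}dt .
\]
In the last step we shifted $t$ so as to make $w$ orthogonal to $L\RR^d$. The functions $\Psi^g$ thus form a bounded subset of $X_R^*$. If $R=0$ they also form a bounded subset of $\dot{\mathcal B}^*(\RR^n)$, since all their derivatives vanish at infinity. So $\langle G,\Psi^g\rangle=\int g(t)\langle G,\Psi(\cdot+Lt)\rangle dt$ is bounded independently of $g$. Take the supremum over $g$.
\end{proof}

\section{Equivalence of the convolvability conditions}\label{conv}

We parametrize the antidiagonal $\ker\Sigma$ by $Jt=(t,-t)$, $t\in\RR^d$. The following proposition is the core of the proof. Its first condition does not involve $P$ and $Q$.

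\begin{proposition}\label{key}
Let $F\in\GSd(\RR^{2d})$, and let $P:\RR^{2d}\to\RR^{n_1}$ and $Q:\RR^{2d}\to\RR^{n_2}$ be linear with $\ker P\cap\ker Q=\{0\}$. The following are equivalent:
\begin{itemize}
\item[$a)$] $F$ extends to a continuous linear functional on $X_\Sigma^*$;
\item[$b)$] for all $\varphi\in\GS(\RR^{n_1})$ and $\psi\in\GS(\RR^{n_2})$,
\[
N(\varphi,\psi):=\int_{\RR^d}\big|\big\langle F,\big((\varphi\circ P)(\psi\circ Q)\big)(\cdot+Jt)\big\rangle\big|\,dt<\infty .
\]
\end{itemize}
\end{proposition}

\begin{proof}
$a)\Rightarrow b)$. This is Lemma \ref{translates} with $R=\Sigma$ and $L=J$.

$b)\Rightarrow a)$. \emph{Step 1: a uniform bound.} For $j=1,2$, let $E_j$ be the Fr\'echet space $\GS(\RR^{n_j})$ (resp.\ the Banach space $X^h$ over $\RR^{n_j}$, with $h>0$ arbitrary). By Lemma \ref{rules}, the integrand in $N$ is continuous on $E_1\times E_2$ for each $t$. By Fatou's lemma the sets $\{N\leq m\}$, $m\in\NN$, are closed, and by $b)$ they cover $E_1\times E_2$. By Baire's theorem one of them contains a set $(\varphi_0+U_1)\times(\psi_0+U_2)$, where $U_1,U_2$ are neighborhoods of zero. Since $N$ is a seminorm in each variable, $N\leq4m$ on $U_1\times U_2$. Therefore, for some (resp.\ every) $h>0$,
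\begin{equation}\label{baire}
N(\varphi,\psi)\leq C\|\varphi\|_h\|\psi\|_h,\qquad \varphi\in E_1,\ \psi\in E_2 .
\end{equation}

\emph{Step 2: time-frequency shifts.} Fix test functions $\varphi,\psi$ such that $W=(\varphi\circ P)(\psi\circ Q)$ is a window. It suffices to take $\varphi(0)\psi(0)\neq0$ and normalize. The map $w\mapsto(Pw,Qw)$ is injective, so its transpose has a linear right inverse $\xi\mapsto(\xi',\xi'')$. This means that $\xi\cdot w=\xi'\cdot Pw+\xi''\cdot Qw$, whence
\[
W_{a,\xi}=(\varphi_{Pa,\xi'}\circ P)(\psi_{Qa,\xi''}\circ Q).
\]
Also $W_{a,\xi}(\cdot+Jt)=e^{i\xi\cdot Jt}W_{a-Jt,\xi}$. By \eqref{baire}, Lemma \ref{rules} $iii)$ and \eqref{double},
\begin{equation}\label{line}
\int_{\RR^d}|\langle F,W_{a-Jt,\xi}\rangle|\,dt=N(\varphi_{Pa,\xi'},\psi_{Qa,\xi''})\leq Ce^{A(k|a|)+M(k|\xi|)},\qquad a,\xi\in\RR^{2d},
\end{equation}
where $k=ch$. This holds for some (resp.\ every sufficiently small) $k$.

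Take $a=(u,0)$ in \eqref{line}, multiply by $e^{-A(Hk|u|)-M(Hk|\xi|)}$, and integrate over $u\in\RR^d$ and $\xi\in\RR^{2d}$. By \eqref{double}, the right-hand side has a finite integral. On the left, the change of variables $(u,t)\mapsto(u,0)-Jt=(u-t,t)$ preserves Lebesgue measure, and $\Sigma(u-t,t)=u$. We conclude that, for some (resp.\ every) $h>0$,
\begin{equation}\label{L1}
\iint|\langle F,W_{a,\xi}\rangle|\,e^{-A(h|\Sigma a|)-M(h|\xi|)}\,da\,d\xi<\infty .
\end{equation}

\emph{Step 3: the extension.} Define
\begin{equation}\label{extension}
\tilde F(\Phi)=\iint V\Phi(a,\xi)\langle F,W_{a,\xi}\rangle\,da\,d\xi,\qquad\Phi\in X_\Sigma^* .
\end{equation}
By \eqref{L1} and \eqref{decay} with $R=\Sigma$, we have $|\tilde F(\Phi)|\leq C\|\Phi\|_{\Sigma,ch}$ for some (resp.\ every sufficiently small) $h$. So $\tilde F$ is well defined and continuous on $X_\Sigma^*$. It extends $F$ by \eqref{inversion}.
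\end{proof}

We write $\varphi^\Delta=\varphi\circ\Sigma$ and $\check f(x)=f(-x)$.

\begin{definition}[{\cite[Definition 5.7]{PPV}}]
The convolution of $f_1,f_2\in\GSd(\RR^d)$ is said to exist if $(f_1\otimes f_2)\varphi^\Delta\in\DD'^*_{L^1}(\RR^{2d})$ for every $\varphi\in\GS(\RR^d)$.
\end{definition}

The equivalence of $i)$--$iv)$ below is \cite[Theorem 5.8]{PPV}, here under the weaker assumptions of Section \ref{preli}.

\begin{theorem}\label{main}
For $f_1,f_2\in\GSd(\RR^d)$ the following conditions are equivalent:
\begin{itemize}
\item[$i)$] the convolution of $f_1$ and $f_2$ exists;
\item[$ii)$] $(\varphi*\check f_1)f_2\in\DD'^*_{L^1}(\RR^d)$ for all $\varphi\in\GS(\RR^d)$;
\item[$iii)$] $(\varphi*\check f_2)f_1\in\DD'^*_{L^1}(\RR^d)$ for all $\varphi\in\GS(\RR^d)$;
\item[$iv)$] $(\varphi*\check f_1)(\psi*f_2)\in L^1(\RR^d)$ for all $\varphi,\psi\in\GS(\RR^d)$;
\item[$v)$] $f_1\otimes f_2$ extends to a continuous linear functional on $X_\Sigma^*$.
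\end{itemize}
\end{theorem}

\begin{proof}
Put $F=f_1\otimes f_2$.

$iv)\Leftrightarrow v)$. We have $(\varphi*\check f_1)(t)\,(\psi*f_2)(t)=\langle F,\varphi(x+t)\psi(t-y)\rangle$. So $iv)$ is condition $b)$ of Proposition \ref{key} for $P(x,y)=x$ and $Q(x,y)=-y$.

We treat $i)$, $ii)$ and $iii)$ at once, letting $Q(x,y)$ be $(x,y)$, $y$ and $x$, respectively. In each case $\ker\Sigma\cap\ker Q=\{0\}$, that is, $QJ$ is injective. For $\varphi\in\GS(\RR^d)$, Lemma \ref{rules} $ii)$ allows us to define an ultradistribution $G_\varphi$ by
\[
\langle G_\varphi,\psi\rangle=\langle F,\varphi^\Delta\,(\psi\circ Q)\rangle .
\]
By Remark \ref{tensor}, $G_\varphi$ equals $F\varphi^\Delta$, $(\varphi*\check f_1)f_2$ and $(\varphi*\check f_2)f_1$, respectively. Thus each of the three conditions says that $G_\varphi\in\DD'^*_{L^1}$ for all $\varphi$.

$v)\Rightarrow i),ii),iii)$. By Lemma \ref{rules} $i)$, the map $\psi\mapsto\varphi^\Delta(\psi\circ Q)$ is continuous from $\DD^*_{L^\infty}$ to $X_\Sigma^*$. Composing it with the extension of $F$ extends $G_\varphi$ continuously to $\DD^*_{L^\infty}$, and in particular to $\dot{\mathcal B}^*$.

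$i)$, $ii)$ or $iii)\Rightarrow v)$. Since $\varphi^\Delta(\cdot+Jt)=\varphi^\Delta$, we have
\[
\big\langle F,\big(\varphi^\Delta(\psi\circ Q)\big)(\cdot+Jt)\big\rangle=\langle G_\varphi,\psi(\cdot+QJt)\rangle
\]
for all test functions $\varphi,\psi$. The right-hand side is integrable in $t$ by Lemma \ref{translates} with $L=QJ$. So condition $b)$ of Proposition \ref{key} holds with $P=\Sigma$, and $v)$ follows.
\end{proof}

\begin{remark}
The proof also identifies the convolution. In \cite{PPV} it is defined by $\langle f_1*f_2,\varphi\rangle=\langle F\varphi^\Delta,1\rangle$, and the pairing of $G\in\DD'^*_{L^1}$ with $1$ equals $\lim_{m\to\infty}\langle G,\theta(\cdot/m)\rangle$ for any $\theta\in\GS$ with $\theta(0)=1$ (see \cite[Section 5]{PPV}). For each of the three maps $Q$ above, the functions $\varphi^\Delta\,\theta(Q\,\cdot/m)$ converge pointwise to $\varphi^\Delta$. By Lemma \ref{rules} $i)$ they are bounded in $X_\Sigma^h$ for every (resp.\ some) $h$. Dominated convergence, first in the definition of $V$ and then in \eqref{extension}, gives
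\[
\langle f_1*f_2,\varphi\rangle=\langle(\varphi*\check f_1)f_2,1\rangle=\langle(\varphi*\check f_2)f_1,1\rangle=\tilde F(\varphi^\Delta).
\]
The last expression is continuous in $\varphi$, so $f_1*f_2\in\GSd(\RR^d)$.
\end{remark}

Finally, convolvability can be tested with the time-frequency shifts of a single function.

\begin{corollary}
Let $\theta\in\GS(\RR^d)$ be non-zero. The convolution of $f_1,f_2\in\GSd(\RR^d)$ exists if and only if, for some (resp.\ every) $h>0$,
\[
\int_{\RR^{4d}}|\langle f_1,\theta_{x,\xi}\rangle|\,|\langle f_2,\theta_{y,\eta}\rangle|\,e^{-A(h|x+y|)-M(h|(\xi,\eta)|)}\,dx\,dy\,d\xi\,d\eta<\infty .
\]
\end{corollary}

\begin{proof}
After normalizing $\theta$, this is \eqref{L1} for $F=f_1\otimes f_2$ and the window $W=\theta\otimes\theta=(\theta\circ P)(\check\theta\circ Q)$, where $P(x,y)=x$ and $Q(x,y)=-y$. It follows from condition $iv)$ by Steps 1 and 2 in the proof of Proposition \ref{key}, and it implies $v)$ by Step 3.
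\end{proof}

\end{document}
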